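\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\U}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\e}{\mathsf}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Tab}{\operatorname{Tab}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\rev}{\operatorname{rev}}

\title[Assaf switchboards and shapes with two long rows]{Noncommutative Schur functions, Assaf switchboards,\\ and shapes with two long rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
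\keywords{Noncommutative Schur function, switchboard, LLT polynomial, Schur positivity}
\subjclass[2020]{Primary 05E05.}

\begin{document}

\begin{abstract}
A conjecture of Assaf, put in algebraic form by Blasiak and Fomin, predicts that every connected component of an LLT switchboard is Schur positive. We prove the predicted nonnegativity, with an explicit rule, for the coefficient of every $s_\lambda$ with $\lambda\not\supset(3,3,2)$, provided that no two distant letters have three common neighbors. The level of the switchboard and the lengths of the first two rows of $\lambda$ are unrestricted.
\end{abstract}

\maketitle

\section{Introduction}

The LLT polynomials of Lascoux, Leclerc, and Thibon~\cite{LLT} are $q$-analogs of products of skew Schur functions, and they are the building blocks of Macdonald polynomials~\cite{HHL}. Their Schur positivity was proved in general by Grojnowski and Haiman~\cite{GH}. Very recently, positive formulas have been found for the Schur coefficients of Macdonald polynomials~\cite{GGQZ,JJL} and of vertical-strip LLT polynomials~\cite{JJL}.

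Assaf~\cite{Assaf10,Assaf15} proposed a finer and more local form of this positivity. Fix a level~$k$, and join two words when they differ in three adjacent positions by a Knuth move, if the three letters span a distance greater than~$k$, or by a rotation otherwise. An LLT polynomial is a weighted sum of generating functions of connected components of this graph, and Assaf conjectured that each component is Schur positive. Blasiak and Fomin~\cite{BF}, building on~\cite{FG,Lam}, called these graphs \emph{Assaf switchboards} and recast the problem as monomial positivity of noncommutative Schur functions \cite[Conjectures~2.16 and~4.21]{BF}. The positivity theorems cited above do not separate the components.

Earlier results on the conjecture are of two kinds. For all shapes~$\lambda$, it is known at two extremes. At one extreme, each window of width~$k$ contains at most three distinct letters (Assaf~\cite{Assaf15} for $k\le 2$, Roberts~\cite{Roberts}). At the other, a single window contains all of them (Assaf~\cite{Assaf10}, Novelli and Schilling~\cite{NS}). For all components, it is known when $\lambda$ is a hook, $(a,2)$, or $(2,2,1^a)$; here Blasiak~\cite{BD0} showed that the types of the moves are irrelevant. They do matter for other shapes with two rows or two columns: general switchboards can have negative coefficients at $(2,2,2)$ \cite[Corollary~3.9]{BF}, and even D~graphs can at $(2,2,2,2)$~\cite{BD0}.

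In this paper we
\begin{itemize}
\item give an explicit monomial expansion of the noncommutative Schur function $\J_\lambda(\uu)$ for every $\lambda\not\supset(3,3,2)$, when the maximal windows of letters have arbitrary sizes but overlap in at most two letters (Theorem~\ref{th:main}; proof in Section~\ref{sec:main});
\item deduce the corresponding cases of both conjectures (Corollary~\ref{cor:assaf});
\item show, with no hypothesis on the windows, that the commutation of noncommutative complete symmetric functions survives when suitable letters are pinned to the first or second factor (Theorem~\ref{th:symmetry}; proof in Section~\ref{sec:symmetry}).
\end{itemize}
The full conjecture is not settled here, even for two-row shapes. Example~\ref{ex:limit} shows where our rule stops working.

Two ideas are borrowed. Discarding a pair of letters whose contribution is constant comes from the proof of LLT symmetry in \cite[Appendix]{HHL}. Sliding a commutator past the letters between its two entries comes from the proof of \cite[Lemma~2.2]{BD0}, which adapts an argument of~\cite{FG}. The cancellation itself is a version of the reflection principle.

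\section{Noncommutative Schur functions and Assaf's relations}
\label{sec:results}

Let $\U=\ZZ\langle u_1,\dots,u_N\rangle$. We write $\uu_{\e w}$ for the monomial of a word~$\e w$, and $\uu_A$ for the increasing product of the variables indexed by a set~$A$. Let $e_d(\uu)$ and $h_d(\uu)$ be the sums of all strictly decreasing and of all weakly increasing monomials of degree~$d$, respectively. The noncommutative Schur function is
\[
\J_\lambda(\uu)=\det\big(e_{\lambda'_i+j-i}(\uu)\big),
\]
where the factors in each term are multiplied in the order of the rows. For a set $W$ of words, put $F_W=\sum_{\e w\in W}Q_{\Des(\e w)}$, a sum of Gessel's fundamental quasisymmetric functions.

\begin{definition}
A \emph{proximity graph} (or natural unit interval graph) is a graph $G$ on $\{1,\dots,N\}$ such that, if $a<b<c$ and $a,c$ are adjacent, then $b$ is adjacent to both. Adjacent letters are called \emph{near}, and other pairs of distinct letters are called \emph{far}. Let $I_G$ be the ideal generated by the monomials with a repeated letter and by the following elements, for $a<b<c$:
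\begin{alignat}{3}
&u_bu_au_c-u_bu_cu_a,\qquad&&u_au_cu_b-u_cu_au_b\qquad&&\text{if $a,c$ are far;}\label{eq:knuth}\\
&u_bu_au_c-u_au_cu_b,\qquad&&u_bu_cu_a-u_cu_au_b\qquad&&\text{if $a,c$ are near.}\label{eq:rotation}
\end{alignat}
We call $G$ \emph{thin} if every far pair has at most two common neighbors. Equivalently, two distinct maximal cliques of $G$ share at most two letters.
\end{definition}

Assaf's switches of level $k$ are \eqref{eq:knuth}--\eqref{eq:rotation}, with $a<c$ near when $c-a\le k$. Complete graphs are thin, and so are graphs with no clique of size four. For words without repeated letters, these are the two extremes mentioned in the introduction.

The $e_d(\uu)$ commute modulo $I_G$ by \cite[Lemma~2.2]{BD0} or \cite[Theorem~2.1]{BF}. We use two consequences, both contained in \cite[Proposition~2.9]{BF} and its proof. First, there is a ring homomorphism from the ring of symmetric functions to $\U/I_G$ that sends $e_d,h_d,s_\lambda$ to $e_d(\uu),h_d(\uu),\J_\lambda(\uu)$. Second, if $W$ is an equivalence class of words without repeated letters, then the coefficient of $s_\lambda$ in $F_W$ equals the coefficient of the class $W$ in the image of $\J_\lambda(\uu)$ in $\U/I_G$.

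Our rule depends on the following procedure.

\begin{definition}[\emph{Peeling}]
\label{def:peeling}
Let $A$ and $B$ be disjoint sets of letters. We delete the letters of $A\cup B$ in \emph{rounds}; only letters not yet deleted are considered. If the largest letter belongs to~$B$, the round consists of deleting it. Otherwise, mark the largest letter, and repeat the following step until no marked letter is left. Let $c$ be the largest marked letter.
\begin{itemize}
\item[(P1)] If some letter of $B$ below $c$ is near $c$, let $b$ be the smallest such letter. Mark all letters below $b$ that are near~$c$. Delete $b$ and~$c$.
\item[(P2)] If $B$ has letters below $c$, all of them far from $c$, let $b$ be the largest one. Mark all letters between $b$ and~$c$. Delete $b$ and~$c$.
\item[(P3)] If $B$ has no letter below $c$, delete $c$ and all letters below it.
\end{itemize}
Marked letters always belong to~$A$. A \emph{stage} is the beginning of the procedure or the end of a round. The \emph{surplus} at a stage is the number of deleted letters of $A$ minus the number of deleted letters of~$B$.

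Let $f\notin A$ be a letter larger than all letters of $B$. We say that $(A,B)$ is \emph{$f$-dominant} if the surplus is positive at every stage at which no letter larger than $f$ is left. In particular, $A$ must then contain a letter larger than~$f$.
\end{definition}

For $\lambda=(\lambda_1,\lambda_2,1^j)$ with $\lambda_2\ge1$ and $j\ge0$, let $\Tab_G(\lambda)$ be the set of words
\[
a_1\cdots a_{\lambda_1}\ b_1\cdots b_{\lambda_2-1}\ f\ z_1\cdots z_j
\]
without repeated letters such that
\[
a_1<\dots<a_{\lambda_1},\qquad b_1<\dots<b_{\lambda_2-1}<f>z_1>\dots>z_j,
\]
and $(\{a_i\},\{b_i\})$ is $f$-dominant. For $\lambda=(n)$, let $\Tab_G(\lambda)$ consist of the strictly increasing words of length~$n$. We write $\rev(\e w)$ for the reverse of a word~$\e w$.

\begin{theorem}
\label{th:main}
Let $G$ be a thin proximity graph, and let $\lambda$ be a partition with $\lambda_3\le1$. Then
\begin{equation}
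\label{eq:main}
\J_\lambda(\uu)\equiv\sum_{\e w\in\Tab_G(\lambda)}\uu_{\e w}
\qquad\text{and}\qquad
\J_{\lambda'}(\uu)\equiv\sum_{\e w\in\Tab_G(\lambda)}\uu_{\rev(\e w)}
\quad\bmod I_G.
\end{equation}
Consequently, $\J_\mu(\uu)$ is a sum of monomials modulo $I_G$ for every $\mu\not\supset(3,3,2)$.
\end{theorem}

The last assertion holds because $\mu\not\supset(3,3,2)$ means that $\mu_3\le1$ or $\mu'_3\le1$.

We next allow repeated letters. The ideal $I_{\mathrm R,k}$ of \cite[Definition~2.15]{BF} is generated by the level~$k$ relations \eqref{eq:knuth}--\eqref{eq:rotation} and by all monomials $u_a^2$ and $u_au_bu_a$. Call a set of words \emph{$k$-closed} if it is closed under the switches of level~$k$ and none of its words has a factor $aa$ or $aba$. The vertex set of an Assaf switchboard of level $k$ is $k$-closed \cite[Definition~4.12]{BF}.

For a multiset $M=\{m_1\le\dots\le m_n\}$, let $G(M,k)$ be the proximity graph on $\{1,\dots,n\}$ in which $i<j$ are near when $m_j-m_i\le k$. For a rearrangement $\e w$ of $M$, the standardization $\std(\e w)$ is the permutation obtained by numbering the letters of $\e w$ in increasing order, with equal letters numbered from left to right.

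\begin{corollary}
\label{cor:assaf}
Suppose that, whenever $a,c\in M$ and $c-a>k$, the interval $[c-k,a+k]$ contains at most two elements of $M$, counted with multiplicity. Let $W$ be a $k$-closed set of rearrangements of $M$, and let $\lambda_3\le1$. Then the coefficients of $s_\lambda$ and $s_{\lambda'}$ in $F_W$ are
\[
\#\{\e w\in W:\std(\e w)\in\Tab_{G(M,k)}(\lambda)\}
\quad\text{and}\quad
\#\{\e w\in W:\rev(\std(\e w))\in\Tab_{G(M,k)}(\lambda)\}.
\]
For $\mu\not\supset(3,3,2)$, the part of $\J_\mu(\uu)$ of content $M$ is a sum of monomials modulo~$I_{\mathrm R,k}$.
\end{corollary}

\begin{proof}
The hypothesis says that $G=G(M,k)$ is thin. Standardization is injective on rearrangements of $M$ and preserves descent sets. In a word of $W$, any three adjacent letters are distinct. Switches therefore preserve the relative order of equal letters, and they correspond exactly to the moves \eqref{eq:knuth}--\eqref{eq:rotation} for $G$ on the standardized word. Thus $\std(W)$ is a union of classes modulo $I_G$, and the first assertion follows from Theorem~\ref{th:main}.

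The quotient $\U/I_{\mathrm R,k}$ has a $\ZZ$-basis indexed by the $k$-closed equivalence classes~$W$. By \cite[Proposition~2.9]{BF}, the coefficient of $W$ in $\J_\mu(\uu)$ is the coefficient of $s_\mu$ in~$F_W$. This gives the second assertion.
\end{proof}

In particular, the corollary applies to every component of an LLT switchboard whose shifted contents satisfy its hypothesis.

The proof of Theorem~\ref{th:main} rests on a refinement of the relation $h_p(\uu)h_q(\uu)\equiv h_q(\uu)h_p(\uu)$.

\begin{definition}[\emph{Patterns}]
\label{def:pattern}
A \emph{pattern} $\pi$ on a set $R$ of letters assigns to each letter one of three types: \emph{left}, \emph{right}, or \emph{free}. A \emph{splitting} of $\pi$ is a decomposition $R=A\sqcup B$ in which $A$ contains all left letters and $B$ contains all right letters. If $Z$ is the set of free letters and $x,y$ are central variables, set
\[
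\Omega(\pi)=\sum_{(A,B)}x^{|A\cap Z|}\,y^{|B\cap Z|}\,\uu_A\uu_B,
\]
the sum over all splittings. A \emph{reduction} removes from a pattern one of the following:
\begin{itemize}
\item[(R1)] its smallest letter, if that letter is left;
\item[(R2)] its largest letter, if that letter is right;
\item[(R3)] a right letter $b$ and a left letter $c>b$ such that, among the letters of the pattern,
\begin{itemize}
\item[(a)] no letter above $c$ is near $b$;
\item[(b)] every letter below $b$ that is near $c$ is left;
\item[(c)] $b$ is near $c$, or all letters between $b$ and $c$ are left.
\end{itemize}
\end{itemize}
A pattern is \emph{reducible} if some sequence of reductions leaves only free letters.
\end{definition}

\begin{theorem}
\label{th:symmetry}
Let $G$ be any proximity graph. If $\pi$ is reducible, then $\Omega(\pi)$ is symmetric in $x$ and $y$ modulo~$I_G$.
\end{theorem}

\section{Examples and the limits of the rule}

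A \emph{near inversion} of a word is an inversion formed by two near letters. The moves \eqref{eq:knuth}--\eqref{eq:rotation} preserve the number of near inversions.

\begin{example}
Let $G$ consist of the clique $\{1,2,3,4\}$ and the isolated letter~$5$. Then
\[
\Tab_G(3,2)=\{\e{13524},\ \e{23514},\ \e{14523},\ \e{24513},\ \e{34512}\}.
\]
The word $\e{12534}$ is excluded: here $f=4$, and the first round deletes $5$ and $3$ and ends with surplus zero. The words $\e{23514}$ and $\e{14523}$ both have two near inversions, but they lie in different classes. These classes have $5$ and $9$ words, and their symmetric functions are $s_{32}$ and $s_{41}+s_{32}$.
\end{example}

\begin{example}
The LLT switchboard with $21$ vertices in \cite[Example~4.19]{BF} has level $3$ and content $\{1,4,4,5,6,7\}$, so Corollary~\ref{cor:assaf} applies. It selects the vertex $\e{467145}$ for $\lambda=(3,3)$ and the vertex $\e{457164}$ for $\lambda=(3,2,1)$. This agrees with the symmetric function $s_{33}+s_{321}$ given there.
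\end{example}

\begin{example}
\label{ex:limit}
Thinness cannot be omitted from Theorem~\ref{th:main}. Let $N=6$, and let $\{1,6\}$ be the only far pair. For $\lambda=(3,3)$, the two sides of the first congruence in \eqref{eq:main} differ by $\uu_{\e{246135}}-\uu_{\e{261345}}$. This is nonzero modulo $I_G$, since the two words have five and four near inversions. Positivity still holds, because $\e{236145}\in\Tab_G(3,3)$ and
\[
\e{23614}\sim\e{23164}\sim\e{31264}\sim\e{31426}\sim\e{14326}\sim\e{14263}\sim\e{21463}\sim\e{21634}\sim\e{26134}.
\]
To remove the hypothesis by our method, one would have to extend Theorem~\ref{th:symmetry} to cover identities of this kind. We have not done so.
\end{example}

\section{Proof of Theorem~\ref{th:symmetry}}
\label{sec:symmetry}

From now on we compute in $\U/I_G$. We write $a$ for $u_a$ and put $[c,a]=ca-ac$. For $a<b<c$, the defining relations give
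\begin{alignat}{2}
b\,[c,a]&=[c,a]\,b=0\qquad&&\text{if $a,c$ are far,}\label{eq:kill}\\
b\,ca&=ca\,b&&\text{if $a,c$ are near,}\label{eq:slide}\\
b\,[c,a]&=[c,a]\,b&&\text{in both cases.}\label{eq:comm}
\end{alignat}

\begin{lemma}
\label{lem:pass}
Let $m$ be larger than all letters of $B$. Then
\begin{equation}
\label{eq:pass}
m\,\uu_B=\uu_B\,m+\sum_{b\in B}\uu_{B\setminus\{b\}}\,[m,b].
\end{equation}
Suppose also that $B\ne\varnothing$. Let $b$ be the smallest letter of $B$ near $m$ if there is one, and let $b=\max B$ otherwise. Then
\begin{equation}
\label{eq:extract}
m\,\uu_B=\uu_{B\setminus\{b\}}\,m\,b.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:pass}, expand $m\,\uu_B-\uu_B\,m$ by the Leibniz rule, and move each commutator $[m,b]$ to the right end using~\eqref{eq:comm}.

For \eqref{eq:extract}, each letter $a<b$ of $B$ is far from $m$, and it is followed in $\uu_B$ by a letter between $a$ and~$m$. By \eqref{eq:kill}, the letter $m$ passes all these letters in turn. If $B$ has letters above $b$, then $b$ is near $m$, and the product $mb$ passes them by~\eqref{eq:slide}.
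\end{proof}

Write $\pi\setminus X$ for the pattern obtained from $\pi$ by omitting the letters of~$X$. A reduction stays legal when other letters are omitted. Hence
\begin{equation}
\label{eq:omit}
\parbox{0.82\textwidth}{a reducible pattern stays reducible if we omit free letters, or if we omit the letter or pair removed at one step of a sequence of reductions that leaves only free letters.}
\end{equation}
We also need to omit two letters that are not removed together.

\begin{lemma}
\label{lem:shift}
Let $\pi$ be a pattern on $R$, and fix a sequence of reductions that leaves only free letters. Suppose that $m=\max R$ is not right, and that the largest right letter $r$ is removed by {\rm(R3)} from a pattern that still contains~$m$. Then there is a reducible pattern $\pi'$ on $R\setminus\{r,m\}$ that agrees with $\pi$ below $r$, has no right letter above $r$, and has the same number of free letters as~$\pi$.
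\end{lemma}

\begin{proof}
Let $c$ be the letter removed together with $r$. If $c=m$, take $\pi'=\pi\setminus\{r,m\}$ and use~\eqref{eq:omit}.

Otherwise, let $\rho$ be the pattern just after $r$ and $c$ are removed. Let $d_1<\dots<d_s=m$ be its letters above $c$, and put $d_0=c$. Define $\pi'$ on $R\setminus\{r,m\}$ by giving $d_{i-1}$ the type that $d_i$ has in $\pi$, for $1\le i\le s$, and keeping all other types. Only the reducibility of $\pi'$ needs proof.

First consider the reductions that precede the removal of $r$. None is of type (R2), because $m$ is present. None removes any of the $d_i$. Those of type (R1) are legal for $\pi'$ as well. In one of type (R3), with pair $b_1<c_1$, we have $b_1<r$. Condition (a) does not involve types, and (b) involves only types below~$r$. If $b_1$ is far from $c_1$, then (c) forces $c_1<r$, since the right letter $r$ is present. So (c) also involves only types below~$r$.

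Thus all these reductions can be applied to $\pi'$. They produce a pattern $\rho'$. The map $\phi$ that sends $d_i$ to $d_{i-1}$ and fixes the letters below $c$ is a bijection from $\rho$ to $\rho'$ that preserves order and types.

We claim that $\phi$ carries the remaining reductions of $\rho$ to reductions of $\rho'$. This is clear for (R1) and (R2). Every right letter of $\rho$ is below $r$. By condition (b) for the pair $(r,c)$, it is far from $c$, and hence from all the~$d_i$. Now consider a step (R3) with pair $b_2<c_2$. All letters near $b_2$ are below $c$ and are fixed by $\phi$, so (a) is preserved. If $c_2<c$, then (b) and (c) are unchanged. If $c_2>c$, then $b_2$ is far from $c_2$, so all letters between them are left. This property is preserved by $\phi$, which gives~(c). Finally, $b_2$ is far from $\phi(c_2)\ge c$, so (b) is vacuous.
\end{proof}

We now prove Theorem~\ref{th:symmetry} by induction on the number of letters. If $\pi$ has no free letter, then $\Omega(\pi)$ does not involve $x$ or $y$. So assume that it has one. Fix a sequence of reductions that leaves only free letters, and let $m$ be the largest letter of~$\pi$.

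If $m$ is not right, then (R2) cannot be applied while $m$ is present. Condition (a) therefore gives:
\begin{equation}
\label{eq:early}
\text{if $m$ is not right, every right letter removed at a step that keeps $m$ is far from $m$.}
\end{equation}

\emph{Case 1: $m$ is right.} It can only be removed by (R2), so $\pi\setminus\{m\}$ is reducible by~\eqref{eq:omit}. We have $\Omega(\pi)=\Omega(\pi\setminus\{m\})\,m$, which is symmetric by induction.

\emph{Case 2: $m$ is left.} A free letter lies below $m$ at all times, so $m$ is removed by (R3), together with some letter~$b$.

Suppose that $b$ is near $m$. By \eqref{eq:early} and (b), every letter of $\pi$ below $b$ that is near $m$ is left. Hence $b$ is the smallest letter of $B$ near $m$, in every splitting $(A,B)$. By \eqref{eq:extract},
\[
\Omega(\pi)=\Omega(\pi\setminus\{b,m\})\,m\,b,
\]
which is symmetric by \eqref{eq:omit} and induction.

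Suppose that $b$ is far from $m$. By (c), there is no free letter above $b$, and all right letters above $b$ are removed before~$m$. They are far from $m$ by~\eqref{eq:early}. Let $r\ge b$ be the largest right letter. In every splitting, $\max B=r$ and no letter of $B$ is near $m$. So
\[
\Omega(\pi)=\Omega(\pi\setminus\{r,m\})\,m\,r.
\]
Lemma~\ref{lem:shift} applies. Since all letters of $\pi$ above $r$ are left, the pattern it produces is $\pi\setminus\{r,m\}$. This pattern is therefore reducible, and induction applies.

\emph{Case 3: $m$ is free.} Separate the splittings with $m\in B$ from those with $m\in A$, and apply \eqref{eq:pass} to the latter:
\begin{equation}
\label{eq:three}
\begin{aligned}
\Omega(\pi)={}&(x+y)\,\Omega(\pi\setminus\{m\})\,m
+xy\sum_{b\ne m\text{ free}}\Omega(\pi\setminus\{b,m\})\,[m,b]\\
&+x\sum_{b\text{ right}}\Omega(\pi\setminus\{b,m\})\,[m,b].
\end{aligned}
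\end{equation}
The first line is symmetric by \eqref{eq:omit} and induction. If there are no right letters, we are done.

Otherwise, let $r$ be the largest right letter. By \eqref{eq:early}, every right letter $b$ is far from~$m$. By \eqref{eq:kill}, right multiplication by $[m,b]$ annihilates every word that ends in a letter between $b$ and~$m$. So in the second line of \eqref{eq:three}, only $b=r$ contributes, and only through splittings in which all letters above $r$ belong to~$A$.

Take $\pi'$ from Lemma~\ref{lem:shift}. The same splittings, and no others, contribute to $\Omega(\pi')\,[m,r]$. The pattern $\pi'$ has one more free letter above $r$ than $\pi\setminus\{r,m\}$ has, and the two patterns agree below~$r$. Hence
\[
x\,\Omega(\pi\setminus\{r,m\})\,[m,r]=\Omega(\pi')\,[m,r].
\]
The right-hand side is symmetric by induction. \qed

\section{Proof of Theorem~\ref{th:main}}
\label{sec:main}

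Throughout this section $G$ is thin. This hypothesis enters only through the next lemma.

\begin{lemma}
\label{lem:separate}
Between any two steps of the peeling procedure, every marked letter $c$ has the following property:
\begin{equation}
\label{eq:separate}
\text{no unmarked letter below $c$ is near an unmarked letter above $c$.}
\end{equation}
\end{lemma}

\begin{proof}
The first letter marked in a round is the largest letter, so it satisfies~\eqref{eq:separate}. The property persists when other letters are marked or deleted. It remains to check it for a letter $c'$ that becomes marked in a step that deletes a pair $b<c$.

Suppose that after this step there are unmarked near letters $l,z$ with $l<c'<z$. Property \eqref{eq:separate} for $c$ shows that $z<c$. In case (P2) this is impossible, since all letters between $c'$ and $c$ are marked.

In case (P1), we have $c'<b$, and $c'$ is near $c$. Hence $z$ is near $c$. Since $z$ is unmarked, $z>b$. Since $l$ is unmarked and below $b$, it is far from~$c$. Now
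\[
l<c'<b<z<c,
\]
and the three middle letters are near both $l$ and $c$. This contradicts thinness.
\end{proof}

\begin{proposition}
\label{pr:reflection}
Let $R$ be a set of letters, let $f\notin R$, and let $p>q\ge0$ satisfy $p+q=|R|$. Let $\mathcal S$ be the set of decompositions $R=A\sqcup B$ in which all letters of $B$ are smaller than~$f$. Then
\begin{equation}
\label{eq:reflection}
\sum_{\substack{(A,B)\in\mathcal S\\|A|=p}}\uu_A\uu_B
\;-\sum_{\substack{(A,B)\in\mathcal S\\|A|=q}}\uu_A\uu_B
\;=\sum_{\substack{(A,B)\in\mathcal S\text{ is $f$-dominant}\\|A|=p}}\uu_A\uu_B .
\end{equation}
\end{proposition}

\begin{proof}
The surplus at the last stage is $|A|-|B|$. So no pair with $|A|=q$ is $f$-dominant, and it suffices to show that the pairs that are not $f$-dominant cancel.

Let $(A,B)\in\mathcal S$ be such a pair, with $|A|$ arbitrary. The surplus decreases only in a round that consists of deleting a single letter of $B$. It then decreases by one. Such a round can occur only when no letter larger than $f$ is left. Therefore there is a first stage at which no letter larger than $f$ is left and the surplus is zero. Stop the procedure there. Define a pattern $\pi$ on $R$ by declaring the deleted letters of $A$ left, the deleted letters of $B$ right, and all other letters free.

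Every splitting of $\pi$ belongs to $\mathcal S$, because the right and free letters are smaller than~$f$. The outcome of each step is determined by whether the letters marked or deleted so far, including at that step, lie in $A$ or in~$B$. Every marked letter is deleted by the end of its round. Hence all splittings of $\pi$ are peeled in the same way up to the stopping stage, and all of them produce the same pattern~$\pi$. The pairs that are not $f$-dominant are thus partitioned into families, each consisting of all splittings of one pattern.

We claim that each such $\pi$ is reducible, by the sequence of deletions that defined it. Deleting the largest letter when it lies in $B$ is a reduction (R2). A step (P3) is a succession of reductions (R1). Consider a step (P1) or (P2), which deletes $b<c$. The letters above $c$ are unmarked, since $c$ is the largest marked letter. The letter $b$ is unmarked, since it lies in~$B$. So Lemma~\ref{lem:separate} gives condition~(a). Marked letters are left in $\pi$. In case (P1), this gives (b), and (c) holds because $b$ is near~$c$. In case (P2), it gives (c), and (b) is vacuous. This proves the claim.

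Since the surplus is zero, $\pi$ has the same number $t$ of left and of right letters. Its splittings contribute to the left-hand side of \eqref{eq:reflection} the coefficient of $x^{p-t}y^{q-t}$ in $\Omega(\pi)$ minus the coefficient of $x^{q-t}y^{p-t}$. This difference is zero by Theorem~\ref{th:symmetry}.
\end{proof}

We can now prove Theorem~\ref{th:main}. For $\lambda=(n)$, the first congruence says that $\J_\lambda(\uu)=h_n(\uu)$. Let $\lambda=(\lambda_1,\lambda_2,1^j)$ with $\lambda_2\ge1$. We use the identity
\begin{equation}
\label{eq:pieri}
s_\lambda=h_{\lambda_1}\,s_{(\lambda_2,1^j)}-h_{\lambda_2-1}\,s_{(\lambda_1+1,1^j)}.
\end{equation}
For $j=0$ this is the Jacobi--Trudi formula. For $j\ge1$, apply the Pieri rule. Both products are multiplicity-free sums over shapes $\nu$ with $\nu_3\le1$ and with $j+1$ or $j+2$ rows. Among the shapes with $j+1$ rows, both contain exactly those with $\nu_2\le\lambda_2$. Among the shapes with $j+2$ rows, the first contains those with $\nu_2\le\lambda_2$ and the second those with $\nu_2<\lambda_2$. This proves~\eqref{eq:pieri}.

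Next, $s_{(d,1^j)}=\sum_{i=0}^j(-1)^ih_{d+i}\,e_{j-i}$ for $d\ge1$. In $\U/I_G$ this sum telescopes to the sum of all words of length $d+j$ that increase for $d$ letters and then decrease.

Map \eqref{eq:pieri} to $\U/I_G$ and substitute this description of the two hooks. Group the resulting words by their last $j+1$ letters $f>z_1>\dots>z_j$ and by the set $R$ of their other letters. Each group is the left-hand side of \eqref{eq:reflection}, with $p=\lambda_1$ and $q=\lambda_2-1$, multiplied on the right by $f z_1\cdots z_j$. Proposition~\ref{pr:reflection} now gives the first congruence in~\eqref{eq:main}.

Finally, reversal of words is an anti-automorphism of $\U$ that preserves $I_G$. It exchanges $h_d(\uu)$ and $e_d(\uu)$ modulo $I_G$. These elements commute, so it sends $\J_\lambda(\uu)$ to $\J_{\lambda'}(\uu)$. This gives the second congruence. \qed

\end{document}
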